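\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Euler's Formula and Existence Problems for Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of Pakovich's three theorems on connected plane graphs in which, with at most two exceptions, the vertex degrees are multiples of $k$ and the face degrees are multiples of $l$. The proof counts the cycles of permutations acting on pairs of directed edges, and Euler's formula is its only topological ingredient.
\end{abstract}

\maketitle

\section{Introduction}

Euler's formula restricts the vertex and face degrees of a plane graph, but many lists of degrees that satisfy it belong to no graph. For instance, no cubic plane graph consists of twelve pentagons and one hexagon. Obstructions of this kind have been found by graph surgery, by colorings and holonomy, and recently by Pakovich \cite{pak2} by means of Belyi functions. The purpose of this paper is to show that the three main theorems of \cite{pak2} follow from an Euler characteristic count after all, provided that the count is made on a suitable finite cover of the graph.

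By a \emph{graph} we mean a finite connected graph embedded in the sphere and having at least one edge; loops and multiple edges are allowed. Its vertices and faces are called \emph{cells}. We fix integers $k,l\geq 2$, and define the \emph{weight} $w(c)$ of a cell $c$ to be $k$ if $c$ is a vertex and $l$ if $c$ is a face. A graph is \emph{uniform} of type $(k,l)$ if the degree of each cell is divisible by its weight, and \emph{$j$-uniform} if this fails for exactly $j$ cells. It is \emph{$j$-Platonic} if there are exactly $j$ cells whose degree is not equal to their weight. In both definitions, the $j$ cells are called \emph{exceptional}. As we recall in Section~2, if $j\leq 2$, then there is a Platonic graph in which all degrees equal the weights; cycles and their duals are counted as Platonic. Its numbers of vertices, edges, and faces are denoted by $v(k,l)$, $n(k,l)$, and $f(k,l)$.

Two classical facts concern uniform graphs: Eulerian triangulations are $3$-colorable (see \cite{tw} for the history), and a cubic polyhedron whose face degrees are multiples of three has an even number of edges \cite{mot}. Congruences for other types are due to Gr\"unbaum \cite{gru} and Fisk \cite{fisk}. The following theorem contains these results.

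\begin{theorem}[{\cite[Theorem 1.1]{pak2}}]\label{t1}
Suppose that a graph $G$ with $n$ edges is uniform of type $(k,l)$. Then:
\begin{enumerate}[label={\rm \arabic*)}]
\item The quotient $s=n/n(k,l)$ is an integer.
\item The vertices of $G$ have a proper coloring in $v(k,l)$ colors, and its faces have a proper coloring in $f(k,l)$ colors, such that the degrees add up to $ks$ in each class of vertices and to $ls$ in each class of faces.
\end{enumerate}
\end{theorem}

Cubic graphs with one or two exceptional faces were studied by Gr\"unbaum \cite{gru}, and all types with $k,l\leq 5$ are the subject of Malkevitch's memoir \cite{mal}. For triangulations, Izmestiev \cite{izm} gave a short proof that two exceptional vertices cannot be adjacent. Following Fisk \cite{fisk}, he rolls a Platonic solid over the triangulation, and observes that the resulting monodromy group is cyclic, whereas rotations about adjacent vertices do not commute. The general statement is as follows; the case of two exceptional vertices is dual to part II.

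\begin{theorem}[{\cite[Theorem 1.2]{pak2}}]\label{t2}
Let $G$ be a graph with $n$ edges.
\begin{enumerate}[label={\bf \Roman*.}]
\item Whatever the type, $G$ is not $1$-uniform.
\item Suppose that $G$ is $2$-uniform of type $(k,l)$, and that its exceptional cells are faces of degrees $u$ and $v$. Then:
\begin{enumerate}[label={\rm \arabic*)}]
\item The numbers $\gcd(u,l)$ and $\gcd(v,l)$ have the same value $t$.
\item The product $\frac{n}{n(k,l)}\cdot\frac{l}{t}$ is an integer.
\item If the two faces share an edge, then $k=2$.
\end{enumerate}
\item Suppose that $G$ is $2$-uniform of type $(k,l)$, and that its exceptional cells are a vertex and a face. Then:
\begin{enumerate}[label={\rm \arabic*)}]
\item The type is $(3,3)$.
\item The graph has an even number of edges.
\item The vertex does not lie on the boundary of the face.
\end{enumerate}
\end{enumerate}
\end{theorem}

The last theorem concerns equality in place of divisibility. For a single exceptional face, its first part was proved in \cite{kfk,fkmq1}. Its second part was conjectured in \cite{kfk} and proved in \cite{fkmq2,jen}.

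\begin{theorem}[{\cite[Theorem 1.3]{pak2}}]\label{t3}
Let $G$ be a graph.
\begin{enumerate}[label={\rm \arabic*)}]
\item Whatever the type, $G$ is not $1$-Platonic.
\item If $G$ is $2$-Platonic and both exceptional cells are faces, then these faces have the same degree.
\item If $G$ is $2$-Platonic of type $(k,l)$, and its exceptional cells are a vertex of degree $u$ and a face of degree $v$, then $u/k=v/l$. Moreover, either $G$ is uniform of type $(k,l)$, or $k=l=3$ and $u=v$.
\end{enumerate}
\end{theorem}

Our proof uses one construction and one count. The pairs formed by a directed edge of $G$ and a directed edge of the Platonic graph make up a map that covers both graphs. On a component of this map, the cells lying over the non-exceptional cells of $G$ are exactly as numerous as the edges. Since the Euler characteristic is at most two, this leaves room for only one cell over each of the two remaining cells of $G$. Theorems~\ref{t1} and~\ref{t2} are read off from this fact, and Theorem~\ref{t3} follows by repeating the count for the second projection.

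The ingredients are not new. The construction is Wilson's parallel product \cite{wil}; for triangulations it appears in \cite{izm} as the space of germs, and a related product is defined in \cite{fisk}. The count is a classical case of the Riemann--Hurwitz formula. The closest earlier argument is Pakovich's in \cite{pak1}, where the Euler characteristic is computed for a component of a fiber product of holomorphic maps, and the proof then continues with universal coverings of orbifolds and deck transformation groups. Our treatment of adjacency is a finite analogue of Izmestiev's second, geometric proof in \cite{izm}, which produces two distinct arcs with the same ends.

What we add is the observation that the finite count alone proves every assertion above, for all types at once. The Riemann existence theorem, analytic continuation, fundamental groups, and the symmetry groups of the Platonic solids are not needed. Neither are the quotient graphs and the separate edge-deletion argument by which adjacency is handled in \cite{pak2}.

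Section~2 recalls how graphs are encoded by permutations, and Section~3 contains the count. Sections~4--6 deduce the theorems for graphs with no, one, and two exceptional cells. In Section~7, which is not used in these proofs, we recover factorizations of Belyi functions found in \cite{pak2}.

\section{Correspondence between graphs and permutations}

The material of this section is standard (see \cite[Chapter 1]{lz}).

A \emph{map} is a finite non-empty set $X$, whose elements are called \emph{darts}, with two permutations $\sigma$ and $\alpha$ that generate a transitive group, where $\alpha$ is an involution without fixed points. The cycles of $\sigma$, $\alpha$, and $\sigma\alpha$ are the \emph{vertices}, \emph{edges}, and \emph{faces} of $X$. As before, vertices and faces are called cells, and carry the weights $k$ and $l$. A vertex and a face count as distinct cells even if they consist of the same darts. The \emph{degree} $|c|$ of a cell $c$ is the number of its darts. We set
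\[
\chi(X)=\#\{\text{cells of }X\}-\#\{\text{edges of }X\}.
\]

We regard a graph $G$ as the map whose darts are its directed edges. Here $\alpha$ reverses a dart, and $\sigma$ replaces it by the next dart counterclockwise around its initial vertex. Thus a vertex consists of the darts leaving it, and a face consists of the darts having it on their right. A vertex and a face are incident exactly when they have a common dart. Two faces $a$ and $b$ share an edge exactly when $x\in a$ and $\alpha x\in b$ for some dart $x$. Euler's formula says that $\chi(G)=2$.

\begin{lemma}\label{euler}
Every map $X$ satisfies $\chi(X)\leq 2$.
\end{lemma}

\begin{proof}
Let $X$ have $V$ vertices, $E$ edges, and $F$ faces. The edge $\{x,\alpha x\}$ joins the vertices containing $x$ and $\alpha x$, and by transitivity there is a spanning tree. Multiplication by a transposition $(x\,y)$ merges two cycles if $x$ and $y$ lie in different cycles, and splits one cycle in two otherwise. Pass from $\sigma$ to $\sigma\alpha$ by multiplying by the $E$ commuting transpositions of $\alpha$, beginning with those of the tree. The first $V-1$ steps merge all the cycles into one, and each later step adds at most one cycle. Hence $F\leq 1+(E-V+1)$.
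\end{proof}

Suppose that a graph with $n$ edges has two cells $a,b$ such that $w(c)$ divides $|c|$ for each of its other $n$ cells $c$. Summing over all cells, we get
\[
\frac{2n}{k}+\frac{2n}{l}=\sum_c\frac{|c|}{w(c)}>n .
\]
Therefore either one of $k,l$ equals $2$, or $\{k,l\}$ is one of $\{3,3\}$, $\{3,4\}$, $\{3,5\}$. In each case there is a graph $P$ all of whose cells satisfy $|c|=w(c)$. It is the cycle of length $l$ if $k=2$, a pair of vertices joined by $k$ edges if $l=2$, and the graph of a Platonic solid otherwise.

Each face of $P$ is bounded by a simple cycle of length at least two, and for $k\geq 3$ two distinct faces have at most one common edge. This gives the only further properties of $P$ that we use:
\begin{enumerate}[label={\rm (P\arabic*)}]
\item A dart $y$ and its reverse $\alpha y$ lie in different vertices and in different faces.
\item A vertex and a face have at most one common dart.
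\item If $k\geq 3$, then a dart $y$ is determined by the face containing $y$ together with the face containing $\alpha y$.
\end{enumerate}

\section{Coverings and Euler characteristic}

A \emph{covering} $p\colon X\to Y$ of maps is a function on darts that commutes with $\sigma$ and $\alpha$. These permutations carry fibers of $p$ bijectively to fibers. By transitivity, all fibers have the same size $d\geq 1$, the \emph{degree} of $p$. In particular, $X$ has $d$ times as many edges as $Y$. Each vertex of $X$ is sent onto a vertex of $Y$ and each face onto a face, and we say that a cell lies \emph{over} its image. Counting the darts of $p^{-1}(c)$, we obtain
\begin{equation}\label{sum}
\sum_{\tilde c\text{ over }c}|\tilde c|=d\,|c|
\end{equation}
for every cell $c$ of $Y$. We call $p$ \emph{unbranched} over $c$ if all cells over $c$ have degree $|c|$. By \eqref{sum}, there are then exactly $d$ of them.

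\begin{lemma}\label{two}
Let $p\colon X\to Y$ be a covering of degree $d$ of a graph $Y$, and let $a\neq b$ be cells of $Y$ such that $p$ is unbranched over every other cell. Then there is exactly one cell over $a$ and exactly one over $b$, and their degrees are $d|a|$ and $d|b|$.
\end{lemma}

\begin{proof}
Let $r_a,r_b\geq 1$ be the numbers of cells over $a$ and $b$. If $Y$ has $E$ edges, then by Euler's formula it has $E$ cells other than $a$ and $b$. So $X$ has $dE$ edges and $dE+r_a+r_b$ cells, and Lemma~\ref{euler} gives
\[
r_a+r_b=\chi(X)\leq 2 .
\]
Hence $r_a=r_b=1$, and the degrees are given by \eqref{sum}.
\end{proof}

Now let $G$ be a graph with $n$ edges, and let $a\neq b$ be cells of $G$ such that
\begin{equation}\label{div}
w(c)\text{ divides }|c|\quad\text{for every cell }c\neq a,b .
\end{equation}
The cells $a$ and $b$ themselves may or may not be exceptional. Let $\sigma$ and $\alpha$ act coordinatewise on the set $G\times P$ of pairs of darts, and let $X$ be any orbit of the group they generate. Then $X$ is a map, and the projections
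\[
G\xleftarrow{\ p\ }X\xrightarrow{\ q\ }P
\]
are coverings. Denote their degrees by $d$ and $s$ respectively. Counting the edges of $X$ in two ways, we get
\begin{equation}\label{edges}
n\,d=n(k,l)\,s .
\end{equation}

\begin{theorem}\label{key}
The covering $p$ is unbranched over every cell $c\neq a,b$. There is a unique cell $\tilde a$ of $X$ over $a$ and a unique cell $\tilde b$ over $b$. Their degrees are $d|a|$ and $d|b|$, and
\begin{equation}\label{d}
d=\frac{w(a)}{\gcd(|a|,w(a))}=\frac{w(b)}{\gcd(|b|,w(b))}.
\end{equation}
\end{theorem}

\begin{proof}
The length of the cycle through a pair of darts is the least common multiple of the lengths of the cycles through its coordinates. Hence every cell of $X$ over a cell $c$ of $G$ has degree $\lcm(|c|,w(c))$. For $c\neq a,b$ this equals $|c|$ by \eqref{div}, so Lemma~\ref{two} applies to $p$. It gives the uniqueness of $\tilde a$ and $\tilde b$, and the equalities $\lcm(|a|,w(a))=d|a|$ and $\lcm(|b|,w(b))=d|b|$, which are \eqref{d}.
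\end{proof}

When the divisibility in \eqref{div} is an equality, the same lemma applies to the other projection.

\begin{theorem}\label{bal}
Let $G$ be a graph with $n$ edges, and let $a\neq b$ be cells of $G$ such that $|c|=w(c)$ for every other cell $c$. Then
\[
\frac{|a|}{w(a)}=\frac{|b|}{w(b)}=\frac{n}{n(k,l)} .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{key}, every cell of $X$ other than $\tilde a$ and $\tilde b$ has degree equal to its weight, which is also the degree of its image in $P$. Thus $q$ is unbranched over all cells except possibly $q(\tilde a)$ and $q(\tilde b)$. Apply Lemma~\ref{two} to $q$ and to two distinct cells of $P$ that include $q(\tilde a)$ and $q(\tilde b)$. We obtain
\[
d|a|=|\tilde a|=s\,w(a),\qquad d|b|=|\tilde b|=s\,w(b),
\]
and $s/d=n/n(k,l)$ by \eqref{edges}.
\end{proof}

\section{Uniform graphs}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take any two cells of $G$ as $a$ and $b$. Then $d=1$ by \eqref{d}. Hence $p$ is a bijection, and $\psi=q\circ p^{-1}\colon G\to P$ is a covering. By \eqref{edges}, its degree is $s=n/n(k,l)$, so this number is an integer.

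Color each cell of $G$ by its image under $\psi$. The two ends of an edge $\{x,\alpha x\}$ are colored by the vertices of $P$ containing $\psi(x)$ and $\alpha\psi(x)$, and its two sides are colored by the faces of $P$ containing these darts. By (P1), both colorings are proper. By \eqref{sum}, the degrees add up to $ks$ in each class of vertices and to $ls$ in each class of faces.
\end{proof}

\section{Non-existence of 1-uniform and 1-Platonic graphs}

\begin{proof}[Proof of Theorem~\ref{t2}, part I, and Theorem~\ref{t3}, part 1]
Let $a$ be the exceptional cell, and let $b$ be any other cell. If $G$ is $1$-uniform, then the first fraction in \eqref{d} exceeds one while the second equals one, a contradiction. If $G$ is $1$-Platonic, then $|a|/w(a)\neq 1=|b|/w(b)$, contrary to Theorem~\ref{bal}.
\end{proof}

\section{2-uniform graphs and 2-Platonic graphs}

\begin{proof}[Proof of Theorem~\ref{t2}, parts II and III]
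Let $a$ and $b$ be the exceptional cells. By \eqref{d}, we have $d\geq 2$. So for every dart $x$ of $G$, the map $X$ contains two darts
\begin{equation}\label{lifts}
(x,y_1),\ (x,y_2)\qquad\text{with }y_1\neq y_2 .
\end{equation}

Suppose that $a$ and $b$ are faces of degrees $u$ and $v$. Then \eqref{d} says that $\gcd(u,l)$ and $\gcd(v,l)$ have the same value $t$ and that $d=l/t$. By \eqref{edges}, the product $\frac{n}{n(k,l)}\cdot\frac lt$ equals the integer $s$. If $a$ and $b$ share an edge, choose $x\in a$ with $\alpha x\in b$. Since $\tilde a$ and $\tilde b$ are the only cells over $a$ and $b$, both darts \eqref{lifts} lie in $\tilde a$, and both of their reverses lie in $\tilde b$. Hence $y_1,y_2\in q(\tilde a)$ and $\alpha y_1,\alpha y_2\in q(\tilde b)$, and (P3) forces $k=2$.

Suppose now that $a$ is a vertex and $b$ is a face. By \eqref{d}, the number $d\geq2$ divides both $k$ and $l$. We have $k\neq 2$, since otherwise $a$ would be the only vertex of odd degree, whereas the vertex degrees add up to $2n$. The same argument for faces gives $l\neq 2$. Among the pairs $\{3,3\}$, $\{3,4\}$, $\{3,5\}$, only the first has a common divisor greater than one, so $k=l=d=3$. As $n(3,3)=6$, equality \eqref{edges} becomes $n=2s$. Finally, if $a$ and $b$ had a common dart $x$, then both darts \eqref{lifts} would lie in $\tilde a$ and in $\tilde b$. Then $y_1$ and $y_2$ would be common darts of the vertex $q(\tilde a)$ and the face $q(\tilde b)$, contrary to (P2).
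\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}, parts 2 and 3]
Apply Theorem~\ref{bal} to the two exceptional cells, of degrees $u$ and $v$. For two faces it gives $u/l=v/l$, and for a vertex and a face it gives $u/k=v/l$. In the latter case, if $G$ is not uniform, then it is $2$-uniform by part I of Theorem~\ref{t2}. Part III then gives $k=l=3$, whence $u=v$.
\end{proof}

\section{Factorization of Belyi functions}

In \cite{pak2}, the theorems above are obtained together with factorizations of Belyi functions. These also follow from Lemma~\ref{two}, once $P$ is replaced by a more general graph.

\begin{theorem}\label{fac}
Let $G$, $a$, and $b$ satisfy \eqref{div}. Let $Q$ be a graph in which the degree of every cell divides its weight. Assume that $Q$ has a cell $a'$ of the same kind as $a$ (vertex or face) such that $|a'|$ divides $|a|$. Then there is a covering $G\to Q$.
\end{theorem}

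\begin{proof}
Choose darts $x\in a$ and $y\in a'$, and let $X$ be the orbit of $(x,y)$ in $G\times Q$. A cell of $X$ lying over a cell $c$ of $G$ and a cell $c'$ of $Q$ has degree $\lcm(|c|,|c'|)$. For $c\neq a,b$ this equals $|c|$, so Lemma~\ref{two} applies to the projection $X\to G$. If $d$ is the degree of this projection, then the cell over $a$ has degree $d|a|=\lcm(|a|,|a'|)=|a|$. Hence $d=1$, and the other projection gives the required covering.
\end{proof}

Recall that the clean Belyi function $\beta_G$ of a graph $G$ is a rational function, with no critical values outside $\{0,1,\infty\}$, whose monodromy around $0$ and $1$ is given by $\sigma$ and $\alpha$ (see \cite{lz}). A covering $G\to Q$ is a map from a fiber of $\beta_G$ to a fiber of $\beta_Q$ that commutes with the monodromy. It therefore induces a rational function $\psi$ with $\beta_G=\beta_Q\circ\psi$. For a uniform graph $G$ and $Q=P$, this is \cite[Theorem 4.1]{pak2}. Next let $G$ be $2$-uniform with an exceptional face $a$, and let $Q$ be the quotient of $P$ by the rotation of order $l$ about the center of a face. Then $Q$ has a face $a'$ of degree one, and we obtain the factorizations of \cite[Theorem 6.2]{pak2}.

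\end{document}
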